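# A second-moment proof of Bach's kernel entropy estimation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bach proved that the von Neumann entropy of a kernel covariance operator can be estimated from $n$ samples at rate $n^{-1/2}$, up to logarithms, without regularization. We give a one-page proof using the spectral theorem, scalar inequalities and one second moment. It also removes the logarithms and the hypothesis that the distribution has a density bounded below. An appendix gives direct proofs of Bach's comparison between the kernel and Shannon relative entropies.

## 1. The theorem

Let $k$ be a continuous positive definite kernel on a compact set $\mathcal X$, with $k(x,x)=1$. Its feature map $\varphi$ takes values in the unit sphere of a separable real Hilbert space $\mathcal H$. For a probability measure $p$ and independent samples $X_1,\dots,X_n\sim p$, put

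$$
\Sigma_p=\int\varphi(x)\varphi(x)^*\,dp(x),\qquad
\hat\Sigma_p=\frac1n\sum_{i=1}^n\varphi(X_i)\varphi(X_i)^* .
$$

Both operators are positive and have trace one. The nonzero eigenvalues of $\hat\Sigma_p$ are those of the matrix $(k(X_i,X_j)/n)_{i,j}$, so its entropy can be computed from the data. The estimation error is

$$
Z_n=\operatorname{tr}[\hat\Sigma_p\log\hat\Sigma_p]-\operatorname{tr}[\Sigma_p\log\Sigma_p],
$$

with $0\log0=0$. Fix a base probability measure $\tau$, write $\Sigma=\Sigma_\tau$, and set

$$
C(\lambda)=\sup_{x\in\mathcal X}\langle\varphi(x),(\Sigma+\lambda)^{-1}\varphi(x)\rangle,
\qquad c=\int_0^\infty C(\lambda)^2\,d\lambda .
$$

Since $\Sigma\preceq I$, we have $C(\lambda)\ge1/(1+\lambda)$, and hence $c\ge1$.

The results of [1] are all labelled as propositions. We take its main theorem to be the following finite-sample guarantee.

**Bach's theorem** [1, Proposition 7]. *If $c<\infty$ and $p$ has a density with respect to $\tau$ bounded below by $\alpha\in(0,1)$, then*

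$$
\mathbb E|Z_n|\le\frac{1+c(8\log n)^2}{n\alpha}+\frac{17}{\sqrt n}\bigl(2\sqrt c+\log n\bigr). \tag{1}
$$

We prove a stronger statement.

**Theorem 1.** *If $c<\infty$, then for every probability measure $p$ the entropy of $\Sigma_p$ is finite, and for every $n\ge1$,*

$$
\mathbb E|Z_n|\le\frac{2\sqrt c+4c^{1/4}}{\sqrt n}\le6\sqrt{\frac cn}.
$$

The right side of (1) exceeds $34\sqrt{c/n}$, so Theorem 1 implies (1) for all values of the parameters. It also covers measures that are singular with respect to $\tau$.

### Previous work

The proof of (1) in [1, Appendices C.1, C.2 and C.4] has four stages:

1. Write $Z_n$ as an integral over $\lambda$ of errors in resolvent traces.
2. Apply a Bernstein inequality for random operators to obtain a good event for each $\lambda$.
3. Expand the resolvent to second order on that event, and treat the complement separately.
4. Split the integral into three ranges and tune the two cutoffs.

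I know of no simpler proof of (1) in the literature. Chazal, Korba and Bach [2] extend the bound to a regularized relative entropy by following the same scheme. Ospanov and Farnia [3] use concentration of eigenvalues, but for the von Neumann entropy they need a finite-dimensional feature space or a truncated spectrum. Farnia, Jalali and Ospanov [4] prove that the mean of the estimator is monotone in $n$ and that the estimator concentrates around that mean. These two facts do not bound the size of the bias.

Parts of our argument have precedents. Splitting the error into a linear term and a relative entropy is classical for discrete distributions; see Paninski [5]. In quantum information theory, Hayashi [6, Lemma 4] and Cheng, Gao, Hirche, Huang and Liu [7, Proposition 3.1] bound the expected relative entropy between an empirical mixture of states and its mean. Their argument uses operator concavity and operator monotonicity of the logarithm, and it can also be used to obtain inequality (7) below. For other uniform bounds on effective dimensions, in the spirit of (2), see Janz, Akhavan and Tsybakov [8].

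### What is new

The contributions are the proof below and the bound of Theorem 1, which is uniform in $p$ and has no logarithms. The proof replaces all four stages above with one observation. Because $\varphi(x)\varphi(x)^*$ is a projection,

$$
\mathbb E\,\hat\Sigma_p^2=\Bigl(1-\frac1n\Bigr)\Sigma_p^2+\frac1n\Sigma_p .
$$

Thus, along each eigenvector of $\Sigma_p$, the empirical operator has the first two moments of a binomial frequency. Two moments suffice, because $t\log t$ lies between a line and a parabola. No concentration inequality, perturbation expansion or operator convexity is needed, and no result of [1]–[8] is used.

## 2. Proof of Theorem 1

Write $S=\Sigma_p$ and $\hat S=\hat\Sigma_p$. Let $b_j\in(0,1]$ be the nonzero eigenvalues of $S$, with orthonormal eigenvectors $e_j$.

### Step 1. Two sums over the spectrum

Let $N(\lambda)=\operatorname{tr}[S(S+\lambda)^{-1}]=\sum_j b_j/(b_j+\lambda)$. Take an orthonormal basis $(f_j)$ of $\mathcal H$ with $\Sigma f_j=s_jf_j$, and put $m_j=\langle f_j,Sf_j\rangle$. Apply Jensen's inequality to the concave function $t/(t+\lambda)$ and the spectral measure of $S$ at each $f_j$. This gives

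$$
N(\lambda)\le\sum_j\frac{m_j}{m_j+\lambda}
\le\sum_j\frac{m_j+s_j}{s_j+\lambda}
=\int\langle\varphi,(\Sigma+\lambda)^{-1}\varphi\rangle\,d(p+\tau)
\le2C(\lambda). \tag{2}
$$

The second inequality is $\frac m{m+\lambda}\le\frac{m+s}{m+s+\lambda}\le\frac{m+s}{s+\lambda}$. Hence $\|N\|_{L^2(0,\infty)}\le2\sqrt c$, and by Cauchy–Schwarz,

$$
\sum_jb_j\log\Bigl(1+\frac1{nb_j}\Bigr)=\int_0^{1/n}N(\lambda)\,d\lambda\le2\sqrt{\frac cn}. \tag{3}
$$

For $0<b\le1$ we have $\log^2b=2\int_b^1\frac{\log(1/\lambda)}{\lambda}\,d\lambda\le4\int_0^1\frac{\log(1/\lambda)}{b+\lambda}\,d\lambda$. Since $\int_0^1\log^2\lambda\,d\lambda=2$, Cauchy–Schwarz also gives

$$
\sum_jb_j\log^2b_j\le4\int_0^1N(\lambda)\log(1/\lambda)\,d\lambda\le8\sqrt{2c}\le16\sqrt c. \tag{4}
$$

In particular, $\sum_jb_j|\log b_j|<\infty$.

### Step 2. The linear term

Since $\mathbb E\sum_j\langle e_j,\varphi(X_i)\rangle^2=\sum_jb_j=1$, each $\varphi(X_i)$ lies almost surely in the closed span of the $e_j$. We may therefore compute traces in this system. The numbers $\hat b_j=\langle e_j,\hat Se_j\rangle$ have mean $b_j$ and sum to one. Define

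$$
\ell(x)=\sum_j\langle e_j,\varphi(x)\rangle^2\log b_j,\qquad
L=\sum_j(\hat b_j-b_j)\log b_j=\frac1n\sum_{i=1}^n\ell(X_i)-\mathbb E\,\ell(X_1).
$$

By Jensen's inequality, $\mathbb E\,\ell(X_1)^2\le\sum_jb_j\log^2b_j$. So by (4),

$$
\mathbb E|L|\le\sqrt{\frac{\operatorname{Var}\ell(X_1)}n}\le\frac{4c^{1/4}}{\sqrt n}. \tag{5}
$$

### Step 3. The remainder

Let $\psi_b(t)=t\log(t/b)-t+b$. Since $\sum_j\hat b_j=\sum_jb_j$,

$$
R:=Z_n-L=\sum_j\langle e_j,\psi_{b_j}(\hat S)e_j\rangle .
$$

For $t\ge0$ and $b,\beta>0$, the inequality $\log u\le u-1$, applied to $u=b/t$ and to $u=t/\beta$, gives

$$
0\le\psi_b(t)\le t\log\frac\beta b+\frac{t^2}\beta-2t+b. \tag{6}
$$

(The case $t=0$ is immediate.) By the spectral theorem, we may substitute $\hat S$ for $t$. The lower bound shows that every term of $R$ is nonnegative.

The operators $\Pi_i=\varphi(X_i)\varphi(X_i)^*$ are independent, have mean $S$, and satisfy $\Pi_i^2=\Pi_i$. Therefore

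$$
\mathbb E\,\hat S^2=\frac1{n^2}\sum_{i,i'}\mathbb E\,\Pi_i\Pi_{i'}=\frac1nS+\frac{n-1}nS^2,
\qquad\text{so}\qquad
\mathbb E\langle e_j,\hat S^2e_j\rangle\le b_j\Bigl(b_j+\frac1n\Bigr).
$$

In the $j$th term of $R$, use the upper bound in (6) with $b=b_j$ and $\beta=b_j+1/n$. Its last three terms contribute at most $b_j-2b_j+b_j=0$ in expectation. Summing over $j$,

$$
\mathbb E|R|=\mathbb ER\le\sum_jb_j\log\Bigl(1+\frac1{nb_j}\Bigr). \tag{7}
$$

Since $Z_n=L+R$, the theorem follows from (3), (5) and (7). $\blacksquare$

**Remark (the order $n^{-1/2}$ is exact).** By (7) and the identity in (3),

$$
\sqrt n\,\mathbb E|R|\le\Bigl(\int_0^{1/n}N(\lambda)^2\,d\lambda\Bigr)^{1/2}\longrightarrow0 .
$$

The central limit theorem for $L$ then shows that $\sqrt n\,Z_n$ converges in law to a centered normal variable of variance $\operatorname{Var}\ell(X_1)$. This variance is positive, for example, for two orthonormal features with probabilities $1/3$ and $2/3$.

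## Appendix. Comparison with the Shannon relative entropy

The other central claim of [1] is that the kernel relative entropy approximates the Shannon relative entropy from below (Proposition 4(d), Section 4.1 and Proposition 5 there). We include a direct proof, which Section 2 does not use. Part (a) specializes the variational method of Pusz and Woronowicz [9] and Kosaki [10], and I claim no novelty for that method. Part (b) replaces Appendix B of [1] with a few lines and improves its constant.

Let $(u_i)$ and $(v_j)$ be orthonormal eigenbases of $\Sigma_p$ and $\Sigma_q$, with eigenvalues $a_i,b_j\ge0$. Put $w_{ij}=\langle u_i,v_j\rangle$. The kernel relative entropy $\operatorname{tr}[\Sigma_p(\log\Sigma_p-\log\Sigma_q)]$ is

$$
D(\Sigma_p\|\Sigma_q)=\sum_{i,j}w_{ij}^2\,a_i\log\frac{a_i}{b_j}=D(P\|Q),
$$

where $P_{ij}=w_{ij}^2a_i$ and $Q_{ij}=w_{ij}^2b_j$ are the probability distributions of Nussbaum and Szkoła [11].

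For statements involving smoothing, assume that $\Sigma$ is injective, as the definition in [1] requires. Let $(f_j,s_j)$ be as in Step 1, with $f_j(x)=\langle f_j,\varphi(x)\rangle$. Since $\int f_if_j\,d\tau=s_j\delta_{ij}$, the rule $Vf_j=f_j/\sqrt{s_j}$ defines an isometry $V:\mathcal H\to L^2(\tau)$. Bach's smoothing kernel $\langle\varphi(x),\Sigma^{-1/2}\varphi(y)\rangle^2$ is

$$
h(x,y)=\bigl(V\varphi(x)\bigr)(y)^2 .
$$

It satisfies $\int h(x,y)\,d\tau(y)=1$. Let $\tilde p$ and $\tilde q$ be the measures with $\tau$-densities $\tilde p(y)=\int h(x,y)\,dp(x)$ and $\tilde q(y)=\int h(x,y)\,dq(x)$.

**Theorem 2.**

*(a) For all probability measures $p$ and $q$,*

$$
D(\tilde p\|\tilde q)\le D(\Sigma_p\|\Sigma_q)\le D(p\|q).
$$

*(b) If $(\mathcal X,d)$ is a compact metric space and $r=dp/dq$ is $\kappa$-Lipschitz with $r\ge\rho>0$, then*

$$
D(p\|q)-D(\tilde p\|\tilde q)\le\frac{\kappa^2}\rho\,\sup_x\int h(x,y)\,d(x,y)^2\,d\tau(y).
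$$

The constant in [1, Proposition 5] is $2\kappa^2/\inf r$ plus a further nonnegative term.

*Proof of (a).* For probability measures $\mu,\nu$ with densities $a,b$ relative to $\mu+\nu$, and for $t>0$, put

$$
m_t(\mu,\nu)=\min_g\Bigl\{\int g^2\,d\mu+t\int(1-g)^2\,d\nu\Bigr\}=\int\frac{tab}{a+tb}\,d(\mu+\nu).
$$

The minimum is over measurable real functions, and it is attained at $g=tb/(a+tb)\in[0,1]$. Integrating the scalar identity $a\log\frac ab=\int_0^\infty\bigl(\frac a{1+t}-\frac{ab}{a+tb}\bigr)dt$ gives

$$
D(\mu\|\nu)=\int_0^\infty\Bigl(\frac1{1+t}-\frac{m_t(\mu,\nu)}t\Bigr)dt .
$$

The interchange of integrals is valid because the scalar integrand has the sign of $a-b$, and its negative part has integral at most $b$. It therefore suffices to prove

$$
m_t(p,q)\le m_t(P,Q)\le m_t(\tilde p,\tilde q). \tag{8}
$$

For a bounded operator $M$ with entries $M_{ij}=\langle u_i,Mv_j\rangle$, let

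$$
J(M)=\int\|M^*\varphi\|^2dp+t\int\|(I-M)\varphi\|^2dq
=\sum_{i,j}\bigl[a_iM_{ij}^2+tb_j(w_{ij}-M_{ij})^2\bigr].
$$

Minimizing each summand gives $J(M)\ge m_t(P,Q)$. Conversely, choose the minimizing entries for $i,j\le l$ and zero entries elsewhere. The excess over $m_t(P,Q)$ is then at most $t\sum_{\max(i,j)>l}Q_{ij}$, which tends to zero as $l\to\infty$. Hence $\inf_MJ(M)=m_t(P,Q)$.

Given $M$, put $g(x)=\langle\varphi(x),M\varphi(x)\rangle$. Cauchy–Schwarz gives $g^2\le\|M^*\varphi\|^2$ and $(1-g)^2\le\|(I-M)\varphi\|^2$. So $m_t(p,q)\le J(M)$, which proves the first inequality in (8).

Given $g:\mathcal X\to[0,1]$, put $M=V^*gV$, where $g$ acts by multiplication. Then $M=M^*$ and $I-M=V^*(1-g)V$. Since $\|V^*\|\le1$,

$$
J(M)\le\int\|gV\varphi\|^2dp+t\int\|(1-g)V\varphi\|^2dq=\int g^2\,d\tilde p+t\int(1-g)^2\,d\tilde q .
$$

This proves the second inequality in (8).

*Proof of (b).* Since $\psi\ge0$, we have $\tilde p\log(\tilde p/\tilde q)\ge\tilde p\log r+\tilde p-r\tilde q$ pointwise. Integrate this against $\tau$ and subtract it from $D(p\|q)=\iint r(x)\log r(x)\,h(x,y)\,d\tau(y)\,dq(x)$. The result is

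$$
D(p\|q)-D(\tilde p\|\tilde q)\le\iint\psi_{r(y)}\bigl(r(x)\bigr)\,h(x,y)\,d\tau(y)\,dq(x).
$$

By (6) with $\beta=b$, we have $\psi_{r(y)}(r(x))\le(r(x)-r(y))^2/r(y)\le\kappa^2d(x,y)^2/\rho$. $\blacksquare$
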